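# Randomization beats 3/2 for online TSP with known locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online TSP with known locations, the optimal deterministic competitive ratio is 3/2, for both the open and the closed variant. We prove that there is an absolute constant ε > 0 and a randomized (3/2 − ε)-competitive algorithm for both variants on general metric spaces.

## 1. Introduction

A server starts at the origin O of a metric space and moves with speed at most 1. As in [1], the space is geodesic: any two points are joined by a path whose length is their distance. The locations of finitely many requests are known at time 0. The release time rel(v) of a request v is revealed only when it occurs. The server must visit every request at or after its release, and in the *closed* variant it must then return to O. The cost is the completion time, and OPT is the optimal offline cost.

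**Previous results.** Bampis, Escoffier, Hahn and Xefteris [1] gave a deterministic 3/2-competitive algorithm for both variants. This ratio is optimal for deterministic algorithms, already for the closed variant on the line [2] and the open variant on the ring [1]. Bampis et al. [3] obtained the same ratio faster and with robustness to errors in the locations. Randomization has been studied on the line with unknown locations [4]. For known locations it was left as an open question in [1], and to our knowledge no ratio below 3/2 was known for general metrics.

**Theorem.** *There is an absolute constant ε > 0 such that, for both the open and the closed variant, some randomized online algorithm satisfies*

$$\mathbb E[\mathrm{cost}]\le (3/2-\varepsilon)\,\mathrm{OPT}$$

*on every instance in every geodesic metric space.*

The adversary is oblivious. The constant depends neither on the space nor on the number of requests. It comes from a compactness argument, is very small, and is not computed here. As in [1], we do not claim polynomial running time.

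No randomized algorithm beats 5/4. For the closed variant, put requests at ±1 on the line and release them in random order at times 1 and 3. Then OPT = 4 and the expected cost is at least 5. For the open variant, put O and two requests at pairwise distance 1 and release the requests in random order at times 1 and 2. Then OPT = 2 and the expected cost is at least 5/2.

**Outline.** The algorithm of [1] waits at O until about OPT/2. Leaving earlier helps if the direction is right and hurts otherwise. We show that a random head start makes the possible loss arbitrarily small compared with the possible gain (Lemma 2). It therefore suffices to guess a good start with constant probability. Section 4 does this unless, roughly, the optimum serves nothing during its first quarter. Sections 5 and 6 handle the remaining instances.

## 2. Set-up

We treat both variants together. Replace the space by the complete metric graph on O and the request locations. This preserves OPT, and any motion in the graph can be copied in the original space. So the space is compact.

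Scale so that the shortest solution ignoring release times has length 1 (length 0 is trivial). Then OPT ≥ 1. Let B(r) be the closed ball of radius r about O, and let f(X) be the length of a shortest closed walk from O through X. Fix κ = 2⁻⁸¹³.

**Preprocessing.** All our algorithms begin alike. Take the largest set X of the form {requests in B(r)} with f(X) ≤ κ/2. Starting at time κ/2, tour X and serve those of its requests that were released by time κ/2. The server is back at O by time κ. Let V be the set of all requests not served in this way. It is nonempty because OPT ≥ 1.

A *witness* is a 1-Lipschitz curve γ on [0, Θ], with Θ ≥ OPT and γ(0) = O, together with times t_v ≥ rel(v) such that γ(t_v) = v for all v ∈ V. In the closed variant we also require γ(Θ) = O.

**Routes.** A *route* from w for R ⊆ V is a walk from w with a designated visit to each request of R. In the closed variant it ends at O. To *follow* a route is to traverse it, waiting at each designated visit until that request is released.

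Let |π| be the length of a route π. Let tail_t(π) be its length after the first designated visit to a request unreleased at time t. Define

$$L^R_{w,c}(t)=\min_\pi\ \max\{c+|\pi|,\ t+\mathrm{tail}_t(\pi)\},$$

where π ranges over routes from w for R. The second term is omitted if all of R is released at time t. By shortcutting, only finitely many routes matter. The function is right-continuous, has only downward jumps, and does not increase when R shrinks. Moreover,

$$L^R_{w,c}(t+k)\le L^R_{w,c}(t)+k\qquad(k\ge0).\tag{1}$$

**Lemma 1.** *If the server picks at time t a route attaining M = L^R_{w,c}(t), and starts following it from w at time λ + c ≥ t, then its cost is at most max{λ + M, OPT + M − t}.*

*Proof.* If it never waits, it finishes by λ + M. Otherwise its last wait ends at a release time, which is at most OPT, and at most tail_t ≤ M − t remains. ∎

**The baseline.** Put L = L^V_{O,0}. An optimal solution shows that L(t) ≤ OPT, and clearly L(t) ≤ t + 1. Define two times, both recognizable online:

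- S is the first s ≥ 1/2 − κ with L(s) ≤ 2s + 2κ.
- T is the first t ≥ S + κ with L(t) ≤ 2t.

The two bounds on L, together with (1), give

$$S+\kappa\le T\le S+2\kappa,\qquad 1/2\le T\le\min\{1,\mathrm{OPT}/2\}.$$

The algorithm Base waits at O until T and then follows a route attaining L(T). It is essentially the algorithm of [1]. By Lemma 1 its cost is at most OPT + T.

**Advantage.** The *advantage* of an algorithm on an instance is Δ = (3/2)OPT − E[cost]. Thus

$$\Delta(\mathrm{Base})\ge \mathrm{OPT}/2-T\ge0.\tag{2}$$

A *combination* is a finite family of algorithms with nonnegative weights. Its advantage is the weighted sum of their advantages. Our goal is a combination of bounded total weight whose advantage is always at least 1.

Each algorithm below ends by following a route of bounded length, starting at a bounded time. Its cost is therefore at most OPT plus a constant on every instance. In particular, each combination has advantage bounded below by a constant.

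## 3. Three tools

The first lemma uses a discrete form of the equal-revenue distribution from auction theory.

**Lemma 2 (random head start).** *Let c > 0, let N be a positive integer, and put h = c·2^{−N−1}. Suppose that at a time s₁ ≤ T the server is at O, has remaining requests R, and has chosen a point w. Put c_w = max{c, d(O,w)} and Λ = L^R_{w,c_w}. There is a randomized continuation whose advantage is always at least −2h. Its advantage is at least Nh/8 if s₁ ≤ T − c/2 and*

$$\Lambda(t)\le 2T+h/2\quad\text{for all }t\in[T-c/2,\,T+c/2].\tag{3}$$

*Proof.* Choose y = c·2^{−i} with probability h/y, for i = 1, …, N. These probabilities sum to less than 1. With the remaining probability run Base.

Leave for w at the first s ∈ [s₁, T] with Λ(s) ≤ 2s + y. If there is no such s, run Base. Put k = min{T − s, c/2}. At time T + k pick a route attaining M = Λ(T + k), and start it from w at time T − k + c_w. This is possible because T − k + c_w ≥ max{s + d(O,w), T + k}. By Lemma 1 and OPT ≥ 2T, the advantage is at least 2T + k − M.

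Let e = Λ(T) − 2T, which does not depend on y. By (1), the advantage is at least −e. If the server leaves for w, then (1) also gives e ≤ Λ(s) − s − T ≤ y. So there is no loss if e ≤ 0, and otherwise the expected loss is at most e·Σ_{y≥e} h/y ≤ 2h.

Now assume s₁ ≤ T − c/2 and (3). Since h/2 ≤ y/4, the departure condition holds at time T − 3y/8. Hence k ≥ 3y/8 and M ≤ 2T + y/4, so the advantage is at least y/8. Each value of y contributes at least h/8 to the expectation. ∎

We often add a connected set of edges to a walk that it touches, by doubling the edges. We call this a *detour*.

**Lemma 3 (sweep).** *Suppose a route from p can be traversed in time H while staying within distance r of p for the first kℓ time units, where k is a positive integer. Suppose that its set U of requests unreleased at time t lies on a path of length at most δ. Put E = 2δ/k + 6r. Then there is a route from p for the same requests with length at most H + E and tail_t at most H − ℓ + E.*

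*Proof.* Cut the initial part into k pieces of duration ℓ. Charge each request of U the distance to its successor in U along the path, and charge the last one 0. The requests designated in some piece have total charge at most δ/k.

First go to that piece, traverse it serving only released requests, and return to p. This takes at most ℓ + 2r. Then use the original route with the piece shortcut, which has length at most H − ℓ + 2r.

Join each skipped request to its successor in U, or to p if it has none. These edges connect all skipped requests to the second part of the new route. Adding them as detours costs at most 2δ/k + 2r. ∎

For a set of times, |·| denotes Lebesgue measure.

**Lemma 4 (splitting).** *Let γ be a 1-Lipschitz curve on a closed interval J, and put g(t) = d(O,γ(t)). Let r > 0 and suppose |{r/2 < g < 2r}| ≤ ω. Then:*

- *There is a closed walk in(J) from O that covers γ(J) ∩ B(r) and has length at most |{g < 2r}| + ω + 2r.*
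- *There is a walk out(J), with the same endpoints as γ, that covers γ(J) ∖ B(r) and has length at most |{g > r/2}| + 2ω + 2r.*

*Their total length is at most |J| + 4ω + 4r.*

*Proof.* At most 1 + ω/(2r) components of {g < 2r} meet {g ≤ r}. In each, keep the part from the first to the last visit to B(r), and join both ends to O. This gives in(J).

At most 1 + ω/r components of {g < r} meet {g ≤ r/2}. Replace each by a geodesic, of length at most 2r. This gives out(J). ∎

## 4. Instances that are not late

Call an instance *(β, η)-late* if it has a witness with Θ ≤ OPT + η and t_v ≥ β/2 − κ for all v ∈ V.

**Proposition 5.** *Let β ∈ [1/2 − κ, 1] and η, θ > 0. There is a combination G such that, on every instance with S ≥ β:*

- *Δ(G) ≥ −θ;*
- *Δ(G) ≥ 1 unless the instance is (β, η)-late;*
- *every algorithm in G is at O at time S.*

### 4.1 The algorithms

We use three types of algorithm, each with finitely many positive rational parameters. List all types and parameter choices in one sequence, indexed by j = 1, 2, …. The integers N and K below are chosen only after the index j is fixed. Put ū = (β − κ)/2.

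**Type I** has parameters δ, p and c ≤ κ. Root a minimum spanning tree of V ∪ {O} at O, and let ν(v) be the length of the edge from v to its parent. These are Bird's cost shares [5], and they sum to at most 1. Choose w = v with probability ν(v)/2, and w = O with the remaining probability.

If d(O,w) ≤ ū, go to w and wait until time κ + ū. Consider the sets

$$W_r=\{v\in V:\ \mathrm{rel}(v)\le\kappa+\bar u,\ d(v,w)\le3\delta,\ d(v,O)>r\},\qquad r\ge0.$$

Serve the largest one that lies on a walk from w to O of length at most ū. We call this step *cleaning*.

In all cases the server is at O at time β. If S ≥ β, apply Lemma 2 with s₁ = S. Otherwise follow a shortest route.

**Local work** has parameters T₁, x, A, r₀, and is the first stage of Types II and III. Choose r uniformly from {r₀4^{−i} : K < i ≤ 2K}. Unless S ≤ T₁ < T, run Base.

At time T₁, partition V ∩ B(r) into X and Y so as to minimize f(Y), subject to X being released and f(X) ≤ A. Follow a shortest tour of X for time x, or until it ends, and return to O. The server stays in B(2r). If time T arrives before it is back, it returns at once and runs Base, losing at most 2r.

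**Type II** has a further parameter c. After local work, it applies Lemma 2 with w = O.

**Type III** waits until T after local work. It then tests whether the remaining requests can be divided between

- a closed walk from O of length H₁, serving only released requests, and
- a route from O that can be traversed in time H₂ while staying in B(2r) for the first 1500x time units,

such that

$$H_1+H_2\le2T-x/2,\qquad H_2\le T+4x.\tag{4}$$

If not, it runs Base. If so, it traverses the closed walk and waits until t* = 3T − x/2 − H₂, which is at least 2T − 9x/2. We will have r ≤ x/200. There are two possibilities at time t*.

- The unreleased requests lie on a path of length at most 15x. Then follow the route of Lemma 3 with k = 300 and ℓ = 5x. Here E ≤ x/4, so the cost is at most max{3T − x/4, OPT + T − 3x/4}.
- They do not. Then OPT > t* + 15x ≥ 2T + 10x. Follow the unchanged route, at cost at most max{3T − x/2, OPT + T + 4x}.

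So whenever the test succeeds, the advantage is at least x/4.

**Choice of N, K and the weights.** Put θ_j = θ·2^{−j}.

Give Types I and II weight θ_j/(2h). Choose N so that (θ_j/2)(pN/8 − 2) ≥ 1 + θ, where p = 1/2 for Type II. Give Type III weight 16(1 + θ)/x.

Put ω = 6/K and σ = x/100. Choose K so large that the following hold for every possible r:

- 2ω + 2r ≤ σ/2;
- for Type II, 8(ω + r) ≤ h/4;
- for Type III, 2r times the weight is at most θ_j.

Let G_j be the resulting weighted algorithm. On instances with S ≥ β, we have Δ(G_j) ≥ −θ_j. We have Δ(G_j) ≥ 1 + θ if the conditions for a gain in Lemma 2 hold with probability at least p (Types I and II), or if the test succeeds with probability at least 1/2 (Type III).

### 4.2 Passing to a limit

We claim that G = n·Base + G₁ + … + G_n satisfies Proposition 5 for some n. Suppose not. Then for each n there is an instance I_n with S ≥ β, not (β, η)-late, on which this combination has advantage less than 1. These instances may lie in different spaces. By (2), OPT_n − 2T_n → 0.

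For a contradiction, it suffices to find one j such that Δ(G_j) ≥ 1 + θ on infinitely many I_n.

Let γ_n be an optimal trajectory for all requests of I_n, with service times t_v. Extend it to [0,3] by standing still. Let μ_n be the measure that has mass ν(v) at t_v for each v ∈ V. By the Arzelà–Ascoli theorem and weak compactness of bounded measures, we may pass to a subsequence along which:

- T_n converges, and we write T for the limit in the rest of this section;
- d(γ_n(s), γ_n(t)) converges uniformly to a continuous function D(s,t);
- μ_n converges weakly to a measure μ on [0, 2T].

Define

$$Z=\{t\in[0,2T]:D(0,t)=0\},\qquad a=|Z\cap[0,T]|,\qquad b=|Z\cap[T,2T]|.$$

Below, n is large, and o(1) refers to n → ∞ with all parameters fixed.

### 4.3 The case a > 0

Choose a rational T₁ ∈ (T − κ, T) and a rational x ∈ [(T − T₁)/3, (T − T₁)/2]. Take T₁ so close to T that:

- x < a₁, where a₁ = |Z ∩ [0,T₁]|;
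- 1500x ≤ b, if b > 0;
- Z ∩ [T₁,T] = ∅, if T ∉ Z.

Put α = a − a₁, so α ≤ 3x. Choose rationals A ∈ [a₁ + σ, a₁ + 2σ], c ≤ x/10, and r₀ with |{t ≤ 2T : 0 < D(0,t) ≤ 3r₀}| < σ/2. If T ∉ Z, take c and r₀ so small that D(0,t) > 3r₀ on [T₁, T + c].

The K annuli r/2 < d(O,·) < 2r are disjoint. So with probability at least 1/2, the curve γ_n spends time at most ω in the chosen annulus. Condition on this event and apply Lemma 4 to γ_n. For every interval J ⊆ [0, OPT_n],

$$|\mathrm{in}(J)|\le|J\cap Z|+\sigma,\qquad|\mathrm{out}(J)|\le|J\setminus Z|+\sigma.$$

Local work takes place, and it ends before T_n − c/2. The requests of V ∩ B(r) with t_v ≤ T₁ are a feasible choice of X. Hence f(Y) is at most the tour length of those with t_v > T₁. If X′ is the unserved part of X, then

$$f(X')\le A-x+2r\le a_1-x+3\sigma,\qquad f(Y)\le\alpha+b+\sigma.$$

**(i) b = 0.** Use Type II. Consider the route that tours X′, tours the requests of Y with t_v ≤ T − c, traverses out([0, T − c]), and then follows γ_n from time T − c. Its length is at most

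$$(a_1-x+3\sigma)+(\alpha+\sigma)+(T-a+\sigma)+(T+c)+o(1)\le 2T_n-c.$$

For t ≥ T − c, every unreleased request is served on γ_n after γ_n(t), so t + tail_t ≤ OPT_n. Thus (3) holds.

**(ii) b > 0 and T ∉ Z.** Use Type II. Pick t′ ∈ Z ∩ (T + c, 2T), and put J₁ = [T + c, t′] and J₂ = [t′, OPT_n]. The curve γ_n avoids B(r) during [T₁, T + c], so f(Y) ≤ |in(J₁)| + |in(J₂)|.

Consider the route that traverses, in order, a tour of X′, out([0,T₁]), γ_n on [T₁, T + c], out(J₁), a tour of Y, and out(J₂). Connecting the tour of Y costs o(1), because t′ ∈ Z.

The part before γ_n(T₁) has length at most T₁ − x + 4σ ≤ T₁ − c. By Lemma 4, the part after γ_n(T + c) has length at most T − c + 8(ω + r) + o(1). Therefore, for t ∈ [T₁, T + c], both c + length and t + tail_t are at most 2T + h/4 + o(1). Thus (3) holds.

**(iii) b > 0 and T ∈ Z.** Use Type III. For the closed walk, tour X′, traverse out([0,T_n]), and return to O at cost o(1). This gives

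H₁ ≤ T − α − x + 4σ + o(1).

For the second route, tour Y, idle at O until α + b + σ time units have passed, and then traverse out([T_n, OPT_n]). This route stays in B(2r) for the first b ≥ 1500x time units, and

H₂ ≤ T + α + 2σ + o(1).

So (4) holds and the test succeeds.

Each subcase gives the required contradiction.

### 4.4 The case a = 0

Let μ′ be the restriction of μ to the complement of Z. Put u = min{ū, inf supp μ′}, where inf ∅ = ∞. We need three facts.

**(F1)** *If r_n → 0, then the requests in B(r_n) with t_v ≤ T lie on a closed walk from O of length o(1).*

For fixed r, Lemma 4 bounds this length by 2|{t ≤ T : D(0,t) ≤ 3r}| + 2r. The bound tends to 2a = 0 as r → 0.

**(F2)** *For fixed t < u, edges of total length o(1) connect every v ∈ V with t_v ≤ t either to O or to a request v′ with t_{v′} > t.*

Fix r > 0. The closed set {s ≤ t : D(0,s) ≥ r/2} has μ-measure zero. So the parent edges of those requests that lie outside B(r) have total length o(1). Let r tend to 0 slowly enough, and connect the remaining requests by (F1).

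**Case 1: some t₁ ∈ (0,u] lies in Z.** Use Type I with p = 1/2 and c ≤ min{κ, t₁/2}, and consider the outcome w = O. Take the route that goes from O to γ_n(7t₁/8) and then follows γ_n, with the detours given by (F2). Its length is at most 2T − 3t₁/4 + o(1). For t ≥ β it satisfies t + tail_t ≤ 2T + o(1). Since T_n − c/2 ≥ S ≥ β, the conditions of Lemma 2 hold, a contradiction.

From now on Z ∩ (0,u] = ∅. Take a rational δ > 0 so small that u + δ < β and Z ∩ [κ/4, u + δ] = ∅. The interval here may be empty.

**(F3)** *If some requests of V with t_v ≤ u + δ are connected to O by edges of total length o(1), then they can be connected, at cost o(1), to a point that γ_n visits after time T.*

If b > 0, then γ_n passes within o(1) of O after time T, and we are done. If b = 0, we show that there are no such requests. They would lie within o(1) of O, so the choice of δ would give rel(v) ≤ t_v < κ/4. But |Z| = 0, so by Lemma 4 the original requests in some fixed ball B(r) have a tour of length at most κ/2. Preprocessing would therefore have served them.

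**Case 2: u = ū.** Apply (F2) and (F3) with t = β/2 − κ < u. All requests of V with t_v ≤ t can then be served on detours of total length o(1), inserted into γ_n after time t. No request is served earlier than before, so this is a witness. Hence I_n is (β, η)-late, a contradiction.

**Case 3: u < ū and μ′{t : D(t,u) = 0} > 0.** Then u > 0. Use Type I with c ≤ min{κ, u} and with 2p less than this mass. This fixes h. Choose 0 < ζ < min{u, h/10}.

By weak convergence, d(w, γ_n(u)) ≤ ζ with probability at least p. In that event c_w ≤ u + ζ. Take the route that goes from w to γ_n(u − ζ) and then follows γ_n, with the detours given by (F2) and (F3). It has c_w + length ≤ 2T + 4ζ + o(1), and t + tail_t ≤ 2T + o(1) for t ≥ β. Thus (3) holds, a contradiction.

**Case 4: u < ū and μ′{t : D(t,u) = 0} = 0.** Put ζ = (ū − u)/8. Decrease δ so that

$$\mu'\{t:D(t,u)\le8\delta\}<\zeta,\qquad u+7\delta+4\zeta<\bar u,$$

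and so that δ < u if u > 0. We have u ∈ supp μ′ and μ′([0,u]) = 0. So there are positive rationals c ≤ κ and p with μ((u + c, u + δ)) > 2p.

Use Type I with these parameters. With probability at least p, the point w is a request with u + c < t_w < u + δ. Condition on this. The following estimates are uniform in w.

*For every fixed r > 0, cleaning can afford W_r.* Let F consist of the parent edges of all v ∈ V with d(v,w) ≤ 6δ and d(v,O) > r/2. Their service times lie in the closed set {t : D(t,u) ≤ 8δ, D(0,t) ≥ r/4}. So F has length at most ζ.

Consider a component of F that meets W_r. Its top vertex violates one of the two conditions defining F.

- If the top vertex is farther than 6δ from w, the component has length at least 3δ. Join it to w at cost at most 3δ.
- Otherwise the top vertex is in B(r/2), and the component has length at least r/2. Join it to O at cost at most r/2.

One further edge of length at most 3δ joins all components of the second kind to w. So W_r ∪ {w} lies in a connected graph of length at most 2ζ + 3δ. Doubling this graph and then walking to O takes at most 4ζ + 6δ + u + δ < ū, as claimed.

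*The remaining requests with t_v ≤ t_w are cheap to attach.* All requests with t_v ≤ t_w are released before cleaning. Those that survive cleaning and lie within 3δ of w are therefore within o(1) of O. They are handled by (F1) and (F3).

Every request served by γ_n during [u − δ, t_w] is within 2δ of w. So a request v with t_v ≤ t_w and d(v,w) > 3δ has t_v < u − δ. By (F2), it is connected either to O, where (F3) applies, or to a request v′ with t_{v′} > u − δ and d(v,v′) = o(1). In the latter case d(v′,w) > 2δ, so t_{v′} > t_w.

Consequently, following γ_n from time t_w, with detours of total length o(1), gives a route from w for all remaining requests. Since c_w ≤ t_w, condition (3) holds. This last contradiction proves Proposition 5. ∎

## 5. Witnesses whose middle is far from their end

Let Δ_Θ denote the advantage computed with Θ in place of OPT.

**Proposition 6.** *There is a combination, whose algorithms stay at O from time κ to time S, that has Δ_Θ ≥ 1 whenever the instance has a witness γ on [0, Θ] with d(γ(T), γ(Θ)) ≥ 100κ.*

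*Proof.* In this proof lengths and times are measured in units of κ, and "advantage" means Δ_Θ. Thus S + 1 ≤ T ≤ S + 2. It suffices to obtain a positive constant lower bound and rescale the weights. Write z = γ(Θ).

An *(s,y)-plan* is a route from O with a marked point p such that:

- all requests designated before p are released by time s;
- the length is at most 2s + 2y;
- the length after p is at most s + 2y.

Every v ∈ V satisfies rel(v) ≤ Θ − d(v,z) ≤ Θ − d(p,z) + d(p,v). So following the plan from time s costs at most max{3s + 2y, Θ − d(p,z) + s + 2y}. With ξ = Θ/2 − s − y, the advantage is at least

$$\min\{y+3\xi,\ d(p,z)-y+\xi\}.\tag{5}$$

If ξ ≤ 0 and s ∈ [S,T], the witness itself is an (s,y)-plan. Its mark γ(s) is at distance at least 98 from z.

Put ξ₀ = Θ/2 − S − 1 ≥ 0.

**Step 1: two algorithms with total advantage at least min{ξ₀, ξ₀²/4}.** By the definition of S there is an (S,1)-plan, with mark p say. The first algorithm follows it from time S.

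The second algorithm waits for the first time S + t ∈ [S,T] at which there is an (S + t, 1)-plan with a mark q satisfying d(p,q) ≥ 10. If such times exist, a first one exists by compactness. It follows this plan with probability (1 − t/2)². In all other cases it runs Base.

Suppose d(p,z) ≥ 2. By (5), the first algorithm has advantage at least 1 + ξ₀. The second has advantage at least −(1 − t/2)² max{1 + t, 3t − 1} if it finds a plan, and at least 0 otherwise. This expression is at least −1 for t ∈ [0,2]. So the total is at least ξ₀.

Suppose d(p,z) < 2. The first algorithm has advantage at least ξ₀ − 1. Any plan that the second finds with t ≤ ξ₀ has advantage at least 1.

- If S + ξ₀ ≤ T, the witness ensures that a plan is found with t ≤ ξ₀. The total is at least ξ₀ − 1 + (1 − ξ₀/2)² = ξ₀²/4.
- If S + ξ₀ > T, any plan found has t < ξ₀, and Base has advantage at least Θ/2 − T > 1. The total is at least ξ₀.

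Put τ = 10⁻⁵ and ε₁ = τ/30. It now suffices to find a combination with advantage at least τ/2 when ξ₀ ≤ ε₁. Adding the pair from Step 1 with a large weight then covers ξ₀ > ε₁.

So assume ξ₀ ≤ ε₁, and put H = S + 1 + ε₁. At times s ∈ [S, S + 1/2] we consider (s,y)-plans with y = H − s ∈ [1/2, 1 + ε₁]. For these, −ε₁ ≤ ξ ≤ 0, so the witness is always such a plan. Call the advantage plus 3ε₁ the *payoff*. By (5), following a plan with mark p has payoff at least min{y, d(p,z) − y}.

**Step 2: hedging.** Consider an action that starts at time s and is associated with a mark p. Suppose its payoff is at least y if d(p,z) ≥ 5, and at least g − y otherwise, where g ≥ 0.

To *hedge* the action, look for a plan at time s whose mark is at distance at least 10 from p. If there is one, follow it with probability 1/2 − τ/(2y). In all other cases take the given action.

If there is no such plan, then d(p,γ(s)) < 10, so d(p,z) ≥ 5 and the payoff is at least y. If there is one and d(p,z) ≥ 5, the expected payoff is at least τ. If d(p,z) < 5, the other plan has payoff at least y, and the expected payoff is at least g/2 − τ.

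In particular, hedged following of a plan always has payoff at least −τ. It has payoff at least τ if d(p,z) ≥ 4τ.

**Step 3: moving witnesses.** Maintain a list of at most three plans whose marks are pairwise at distance at least 8τ. At each time S + iτ ≤ S + 1/2, for i = 0, 1, …, add plans for that time for as long as possible. For k = 1, 2, 3, algorithm k performs hedged following of the k-th plan when it is listed. It runs Base if no k-th plan is ever listed.

At most one listed mark is at distance less than 4τ from z. So the three algorithms have total advantage at least τ − 9ε₁ if three plans are listed, and at least −τ − 9ε₁ otherwise.

If fewer than three plans are listed, each γ(S + iτ) is within 8τ of one of at most two marks. The connected set γ([S, S + 1/2]) is then covered by two balls of radius 9τ, so its diameter is at most 36τ.

**Step 4: stationary witnesses.** Let y = H − S. Call an (S,y)-plan *stationary* if its part before the mark p has length at most S, and the rest can be traversed in time S + 2y while staying within 36τ of p for the first 1/2 time unit. If Step 3 lists fewer than three plans, the witness is a stationary plan.

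For a stationary plan consider the following action. Follow it to p, and wait there until time 2S.

- If all requests designated in that half unit are now released, continue. Bound (5) still holds. Since no wait occurs in the half unit, the payoff is also at least 1/2 − y.
- Otherwise d(p,z) ≤ 36τ + Θ − 2S < 5. Wait until time 2H − 1/16. Since Θ ≤ 2H, the unreleased requests then lie on a path of length at most 1/16. Follow the route of Lemma 3 with k = 8 and ℓ = 1/16. Here E ≤ 1/32, so the cost is at most 3H + y − 1/32, and the payoff is at least 1/32 − y. (On an instance outside our assumptions the short path may not exist. In that case simply continue the plan.)

By Step 2 with g = 1/32, hedging this action gives payoff at least τ. Our last algorithm takes the hedged action if a stationary plan exists, and runs Base otherwise. Its advantage is at least τ − 3ε₁ in the first case, and nonnegative in both.

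Give this algorithm weight 2 and the three algorithms of Step 3 weight 1. The total advantage is at least τ − 15ε₁ = τ/2. ∎

## 6. Proof of the theorem

We return to the original units. A *tripod of size ρ* consists of three walks of length at most ρ from a common centre. Put β_j = 1/2 − κ + jκ. Let J be the least j ≥ 0 such that V lies on a tripod of size β_j/2 + 53κ. Since V lies on a path of length 1, we have β_J ≤ 1. The value J is known at time κ.

The instance has *level* j < J if β_j ≤ S < β_{j+1}, and level J if S ≥ β_J.

**Lemma 7.** *For each J and j ≤ J, there are η > 0 and a combination Q such that Δ(Q) ≥ 2 on all (β_j, η)-late instances of level j.*

*Proof.* Write β = β_j. By adding Base with a large weight and using (2), we may assume OPT ≤ 2T + κ. Take η ≤ κ, and let γ witness lateness. Then Θ ≤ 2T + 2κ.

**Suppose j < J.** Then T < β + 3κ. We claim that d(γ(T), γ(Θ)) ≥ 100κ. Otherwise V lies on the union of

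- γ([β/2 − κ, T]), which has length at most β/2 + 4κ, and
- a closed walk through γ(T) of length at most T + 102κ ≤ β + 105κ.

Cutting the closed walk in half gives a tripod of size β/2 + 53κ, contrary to j < J. So Proposition 6 applies. Triple its weights, and take η so small that replacing Θ by OPT loses at most 1.

**Suppose j = J.** Fix a tripod through V with centre m and size ρ = β/2 + 53κ, and put χ = 110κ. Let e be the first request of V that γ serves. Then

$$t_e\ge\rho-54\kappa,\qquad T\ge2\rho-105\kappa,\qquad d(O,m)\le t_e+d(m,e).\tag{6}$$

We use two algorithms.

*The first goes to the centre.* Put c = max{χ/2, d(O,m) − 2ρ + 2χ} and λ = T − χ/4. The algorithm leaves for m at time κ, and by (6) it arrives by time λ + c. This time is at least T + χ/4, so T is known by then. At time λ + c it follows a route attaining M = L^V_{m,c}(λ + c). By Lemma 1, its advantage is at least 2T + χ/4 − M.

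By (6) and d(m,e) ≤ ρ, we always have c + d(m,e) ≤ t_e + 2χ. If d(m,e) ≤ ρ − χ, we even have c + d(m,e) ≤ t_e. The route that goes from m to e and then follows γ shows that M ≤ Θ + 2χ always, and M ≤ Θ in the latter case. So the advantage is always at least −2χ, and it is at least χ/5 if d(m,e) ≤ ρ − χ.

*The second heads for a tip.* It chooses w uniformly among the three ends of the tripod and applies Lemma 2 with s₁ = κ, c = 1/8 and N = 800. Here h/2 = 256κ.

If d(m,e) > ρ − χ, then d(w,e) ≤ χ with probability at least 1/3. In that event c_w ≤ t_e + χ, so Λ(t) ≤ Θ + 2χ ≤ 2T + 222κ for all t. Thus (3) holds.

Give the two algorithms weights 15/χ and 1/h. The total advantage is at least 3 − 2 = 1 if d(m,e) ≤ ρ − χ, and at least −30 + 800/24 − 2 > 1 otherwise. Doubling the weights finishes the proof. ∎

Fix J and a level j. Take Q and η from Lemma 7, and a constant C ≥ 0 such that Δ(Q) ≥ −C always. Take G from Proposition 5 with β = β_j, this η, and θ = 1/(C + 1). The combination

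$$K_j=Q+(C+1)\,G$$

has advantage at least 1 on every instance of level j, whether late or not.

If j < J and S ≥ β_j, every algorithm in K_j is at O at time S. Modify each to run Base if it then sees that S ≥ β_{j+1}. Now Δ(K_j) ≥ 0 on all higher levels. On lower levels, Δ(K_j) ≥ −C_j for some constant C_j ≥ 0.

Define weights downward from j = J by w_j = 1 + Σ_{i>j} w_i C_i. Then Σ_j w_j K_j has advantage at least 1 on every level.

There are only finitely many possible values of J. So there are absolute constants W and C′ such that this combination has total weight at most W, and each of its algorithms has cost at most OPT + C′.

The final algorithm performs the preprocessing, computes J, and runs one algorithm of the combination, chosen with probability proportional to its weight. Its expected cost is at most

$$\min\Big\{\tfrac32\,\mathrm{OPT}-\tfrac1W,\ \ \mathrm{OPT}+C'\Big\}.$$

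Use the first bound when OPT ≤ 4C′ and the second otherwise. This proves the theorem with ε = min{1/4, 1/(4C′W)}. ∎
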